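\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Aut{\operatorname{Aut}}
\def\Rist{\operatorname{Rist}}
\def\Irr{\operatorname{Irr}}
\def\supp{\operatorname{supp}}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{id}}
\def\cl{\mathrm{cl}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\GG{\mathfrak{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Grigorchuk groups]{Quantum Grigorchuk groups and the rigidity of branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

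\begin{abstract}
We study quantum analogues of the Grigorchuk group. We construct a finitely generated self-similar discrete quantum group which is periodic, has intermediate growth, and is not virtually classical. Our main theorem says that no such example can be weakly branch: every periodic weakly branch quantum group on a homogeneous rooted tree is an ordinary group. The same conclusion holds for uniformly weakly branch quantum groups with finite level quotients, and for all branch compact quantum groups. We also show that adjoining a nonclassical directed automorphism to a finitely generated regular branch group always produces a nonamenable quantum group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the interest in groups acting on a homogeneous rooted tree $X^*$ goes back to the Grigorchuk group \cite{Gr80,Gr84}. This group is generated by a finite automaton, it is infinite and periodic, and its growth lies strictly between polynomial and exponential. It is also a \textit{branch} group. To recall this notion, the \textit{rigid stabiliser} of a vertex $v$ in a level-transitive group $G\le\Aut(X^*)$ consists of the elements which fix everything outside $vX^*$. The group is \textit{weakly branch} if no rigid stabiliser is trivial, and \textit{branch} if the rigid stabilisers on each level generate a subgroup of finite index \cite{BGS}. The Gupta--Sidki groups are branch and the Basilica group is weakly branch, and these conditions underlie most of the structure theory of such examples.

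On the quantum side, Wang \cite{Wang98} found within Woronowicz's theory of compact quantum groups \cite{Wor} a quantum version of the symmetric group, and Bichon \cite{Bichon} supplied the corresponding wreath product. Brownlowe and Robertson \cite{BR} then constructed the quantum automorphism group $\A_X$ of $X^*$, defined self-similarity for its quantum subgroups, and obtained examples which decompose as free wreath products. Subsequent work on quantum symmetries of trees, such as \cite{DKRSZ,FW}, is also based on free constructions. The analogues of countable subgroups of $\Aut(X^*)$ are discrete quantum groups, and Voigt \cite{Voigt} has shown how to describe these by finite-dimensional quantum permutations.

The Grigorchuk group is the motivating example in \cite{BR}, and it is natural to ask whether it has a genuinely quantum counterpart. We show that the answer depends on whether branching is required. Self-similarity, periodicity and intermediate growth occur together in a quantum group with irreducible objects of unbounded dimension. On the other hand, our main theorem says that \textit{every periodic weakly branch quantum group is classical}. Neither self-similarity nor finite generation is assumed. We know of no earlier results on branching for quantum groups.

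The obstruction is arithmetic. A nonclassical quantum automorphism has two entries $P$ and $Q$ for which $PQP$ has an eigenvalue in $(0,1)$. Rigid stabilisers let us move such an eigenvalue to diagonal entries, square it as often as we like, and then read it off from characters of finite quantum groups, with a bounded loss of integrality. This produces an algebraic integer with all of its conjugates in $(0,1)$, which is impossible.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:example} we construct the example (Theorem~\ref{thm:example}), whose growth we compute using a theorem of Bartholdi and Erschler \cite{BE}. In Section~\ref{sec:branch} we work with the compact quantum groups of \cite{BR}, and prove that every branch quantum subgroup of $\A_X$ is commutative (Theorem~\ref{thm:branch}). Section~\ref{sec:weakly} contains the main theorem (Theorem~\ref{thm:main}), including a version in which periodicity is replaced by finiteness of the level quotients. In Section~\ref{sec:amen} we show that the most obvious way to quantise the Grigorchuk group on its own tree destroys amenability (Theorem~\ref{thm:amen}). We do not settle whether every amenable weakly branch quantum group is classical.

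\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set with $|X|\ge2$, and $X^*=\bigcup_{n\ge0}X^n$. The vertices in $vX^*$, including $v$, are said to lie \textit{below} $v$.

\begin{definition}[\cite{BR}]\label{def:AX}
The $C^*$-algebra $\A_X$ is universal for projections $a_{u,v}$, where $u,v\in X^n$ and $n\ge0$, such that $a_{\varnothing,\varnothing}=1$ and
\begin{equation}\label{eq:sum}
a_{u,v}=\sum_{x\in X^k}a_{ux,vz}=\sum_{x\in X^k}a_{uz,vx}\qquad\text{for all }k\ge0,\ z\in X^k.
\end{equation}
It is a compact quantum group with $\Delta(a_{u,v})=\sum_c a_{u,c}\otimes a_{c,v}$. A quantum subgroup of $\A_X$ is \textit{self-similar} if the endomorphisms $\rho_x\colon a_{u,v}\mapsto\sum_{y\in X}a_{yu,xv}$, for $x\in X$, descend to it.
\end{definition}

On each level, every row and every column of $(a_{u,v})$ consists of mutually orthogonal projections with sum $1$. We write $\A_n$ for the $C^*$-subalgebra generated by the entries on level $n$, so that $\A_n\subseteq\A_{n+1}$.

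Following \cite{Voigt}, a \textit{quantum automorphism} of $X^*$ is a unital representation $s$ of $\A_X$ on a nonzero finite-dimensional Hilbert space $H_s$. Its \textit{entries} are $s_{u,v}:=s(a_{u,v})$. Each row and column has at most $\dim s$ nonzero entries. Products and conjugates are defined on $H_s\otimes H_t$ and $\overline{H_s}$ by
\[
(st)_{u,v}=\sum_c s_{u,c}\otimes t_{c,v}\qquad\text{and}\qquad \bar s_{u,v}=\overline{s_{v,u}}.
\]
The one-dimensional quantum automorphisms are the elements $g\in\Aut(X^*)$, with $g_{u,v}=\delta_{u,g\cdot v}$. For an orthonormal basis $(\xi_i)$ of $H_s$, the vector $\sum_i\xi_i\otimes\bar\xi_i$ spans a copy of the identity automorphism $1$ in $s\bar s$. We call $s$ \textit{classical} if its entries commute, so that it is a direct sum of elements of $\Aut(X^*)$, and \textit{trivial} if it is a multiple of $1$. A set $S\subseteq X^n$ is \textit{$s$-invariant} if $s_{u,v}=0$ whenever exactly one of $u,v$ lies in $S$.

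When $s_{u,v}\neq0$, the \textit{restriction} $s|_{u,v}$ is the quantum automorphism on $s_{u,v}H_s$ with entries $(s|_{u,v})_{x,z}=s_{ux,vz}$. Omitting the zero terms, we have
\begin{equation}\label{eq:restr}
s\circ\rho_x=\bigoplus_{y\in X}s|_{y,x},\qquad (st)|_{u,v}=\bigoplus_c s|_{u,c}\,t|_{c,v},\qquad \bar s|_{u,v}=\overline{s|_{v,u}}.
\end{equation}

\begin{definition}
A \textit{discrete quantum group on $X^*$} is a nonempty class $\Gamma$ of quantum automorphisms which is closed under unitary equivalence, direct sums, subrepresentations, products and conjugates. We write $\Irr\Gamma$ for the set of equivalence classes of its irreducible members, and $\Gamma_\cl$ for the group $\Gamma\cap\Aut(X^*)$. We call $\Gamma$ \textit{classical} if all its members are classical, and \textit{self-similar} if it is closed under restrictions.
\end{definition}

By Tannaka--Krein duality, such a class is the corepresentation category of a discrete quantum group acting faithfully on $X^*$; see \cite{Voigt}. Its \textit{closure} $A_\Gamma:=\A_X/\bigcap_{s\in\Gamma}\ker s$ is a quantum subgroup of $\A_X$. If $\Gamma$ is self-similar, then so is $A_\Gamma$, by \eqref{eq:restr}.

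\begin{definition}
A quantum automorphism $s$ has \textit{finite order} if its powers $s^k$, $k\ge0$, together contain only finitely many inequivalent irreducibles. We call $\Gamma$ \textit{periodic} if every irreducible member has finite order (this is the notion of torsion in \cite{CDPR}). We say that $\Gamma$ has \textit{finite level quotients} if the image of each $\A_n$ in $A_\Gamma$ is finite-dimensional.
\end{definition}

Every subgroup of $\Aut(X^*)$ has finite level quotients.

For $t\in\Gamma$, let $R_t$ be the operator on $\ell^2(\Irr\Gamma)$ which sends $\delta_w$ to $\sum_{w'}m_{w'}\delta_{w'}$, where $m_{w'}$ is the multiplicity of $w'$ in $wt$. Then $R_{st}=R_tR_s$, $R_{\bar t}=R_t^*$ and $\|R_t\|\le\dim t$. The Kesten criterion \cite{Banica,Kyed} says that
\begin{equation}\label{eq:kesten}
\Gamma\text{ is amenable}\iff\|R_t\|=\dim t\text{ for all }t\in\Gamma.
\end{equation}
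If $\Gamma$ is generated by some $t\cong\bar t$ containing $1$, then its \textit{growth function} sends $n$ to the sum of $(\dim w)^2$ over the $w\in\Irr\Gamma$ contained in $t^n$. As usual, growth functions are compared up to linear rescaling of $n$. Subexponential growth implies amenability \cite{BV}.

\section{A quantum Grigorchuk group}\label{sec:example}

This section gives the positive part of our answer. The Grigorchuk group $\GG\le\Aut(\{0,1\}^*)$ is generated by the flip $\mathsf a$ of the first letter and by $\mathsf b=(\mathsf a,\mathsf c)$, $\mathsf c=(\mathsf a,\mathsf d)$, $\mathsf d=(1,\mathsf b)$. It is level-transitive and periodic \cite{Gr80}. Let $\Omega$ be the $\GG$-orbit of the ray $1^\infty$. Bartholdi and Erschler \cite[Lemma~5.1]{BE} proved that for every nontrivial finite group $D$ the permutational wreath product $D\wr_\Omega\GG$ has growth $\exp(n^\alpha)$. Here $\alpha=\log2/\log(2/\eta)\approx0.7674$, and $\eta$ is the real root of $x^3+x^2+x-2$.

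\begin{thm}\label{thm:example}
Let $X=\{0,1\}\times\Z/2\Z$, and let $\GG$ act on $X^*$ through the first coordinates. There is a two-dimensional quantum automorphism $f$, all of whose restrictions are equivalent to $f$ or $1$, such that the discrete quantum group $\Gamma$ generated by $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ and $f$ has the following properties.
\begin{enumerate}
\item It is self-similar, it has finite level quotients, and $\Gamma_\cl$ is level-transitive.
\item It is periodic.
\item It has growth $\exp(n^\alpha)$, and in particular it is amenable.
\item It has irreducible members of dimension $2^k$ for every $k\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ be the dihedral group of order $8$, generated by involutions $\sigma_0$ and $\sigma_1$, and read the index of $\sigma_n$ modulo $2$. For $n\ge1$ and $y\in\{0,1\}^n$, define $\gamma_y$ in the compact group $D^\Omega$ by
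\[
\gamma_y(\xi)=\begin{cases}\sigma_n&\text{if $\xi$ and $y$ first differ in the $n$th letter,}\\1&\text{otherwise.}\end{cases}
\]
Write $y[i]$ for the prefix of $y$ of length $i$. The involutions $\gamma_{y[1]},\dots,\gamma_{y[n]}$ have disjoint supports, so they commute. For a continuous finite-dimensional unitary representation $\pi$ of $D^\Omega$ we can therefore define projections
\[
[\pi]_{(y',z'),(y,z)}=\delta_{y',y}\prod_{i=1}^n\tfrac12\big(1+(-1)^{z_i+z_i'}\pi(\gamma_{y[i]})\big),
\]
where $y,y'\in\{0,1\}^n$ and $z,z'\in(\Z/2\Z)^n$. These satisfy \eqref{eq:sum}, so $[\pi]$ is a quantum automorphism. The formula gives
\begin{equation}\label{eq:rules}
[\pi][\pi']=[\pi\otimes\pi'],\qquad\overline{[\pi]}=[\bar\pi],\qquad g[\pi]g^{-1}=[\pi^g]\quad(g\in\GG),
\end{equation}
where $\pi^g(\varphi)=\pi(\varphi\circ g)$.

The $\gamma_y$ generate a dense subgroup of $D^\Omega$. Indeed, let $F\subseteq\Omega$ be finite and $\xi\in F$, and let $y$ be $\xi[n]$ with its last letter changed. For all large $n$, the function $\gamma_y$ is $\sigma_n$ at $\xi$ and $1$ on the rest of $F$. It follows that the intertwiners from $[\pi]$ to $[\pi']$ are exactly those from $\pi$ to $\pi'$. Also $[\pi]g$ determines $g$, through its action on first coordinates.

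For a representation $\tau$ of $D$ and $\xi\in\Omega$, put $\tau_\xi(\varphi)=\tau(\varphi(\xi))$, so that $(\tau_\xi)^g=\tau_{g\cdot\xi}$. An irreducible representation $\pi$ of $D^\Omega$ is a tensor product, over a finite set $\supp\pi\subseteq\Omega$, of nontrivial irreducibles of this form. Now let $\tau$ be the two-dimensional irreducible representation of $D$, and put $f=[\tau_{1^\infty}]$. Every irreducible representation of $D$ occurs in $\tau$ or $\tau\otimes\tau$. Hence by \eqref{eq:rules} the set $\Irr\Gamma$ consists, without repetition, of the $[\pi]g$ with $\pi$ irreducible and $g\in\GG$. This proves (4).

On the first level, the restrictions of $f$ between letters $(0,\varepsilon)$ and $(0,\varepsilon')$ equal $1$. Each letter $(1,\varepsilon)$ is fixed, and the restriction there is obtained from $f$ by exchanging $\sigma_0$ and $\sigma_1$. It is equivalent to $f$, because $D$ has only one two-dimensional irreducible representation. So $\Gamma$ is self-similar by \eqref{eq:restr}. The representation of $\A_n$ given by $[\pi]g$ depends only on the action of $g$ on level $n$ and on the values of $\pi$ on the finite group $\langle\gamma_y:|y|\le n\rangle$. So the level quotients are finite. Let $\epsilon$ be the character of $D$ with $\epsilon(\sigma_0)=\epsilon(\sigma_1)=-1$. If $\xi\in\Omega$ first differs from $y$ in the $i$th letter, then $[\epsilon_\xi]\in\Gamma_\cl$ changes only the coordinate $z_i$ of $(y,z)$. As $\GG$ is level-transitive, this completes (1).

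The irreducibles in the powers of $[\pi]g$ have the form $[\pi']g^j$ with $\supp\pi'\subseteq\langle g\rangle\cdot\supp\pi$. Since $g$ has finite order, this gives (2).

For (3), let $t$ be the direct sum of $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ and the $[\tau'_{1^\infty}]$ for all irreducible representations $\tau'$ of $D$. For $g\in\GG$ and finite $F\subseteq\Omega$, let $m(F,g)$ be the least length of a word $g_1\cdots g_m$ in $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ which represents $g$ and satisfies $F\subseteq\{g_1\cdots g_j\cdot1^\infty:0\le j\le m\}$. By \eqref{eq:rules}, an irreducible $[\pi]g$ with $\supp\pi=F$ occurs in $t^n$ if and only if $|F|+m(F,g)\le n$. The same inequality describes when an element $\varphi g\in D\wr_\Omega\GG$ with $\supp\varphi=F$ has length at most $n$, with respect to $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ and the copy of $D$ at $1^\infty$. Since
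\[
\sum_{\supp\pi=F}(\dim\pi)^2=7^{|F|}=\#\{\varphi:\supp\varphi=F\},
\]
the growth functions of $\Gamma$ and $D\wr_\Omega\GG$ coincide.
\end{proof}

\begin{remark}
By (4), no finite set $F\subseteq\Gamma$ has the property that every irreducible occurs in some $sg$ with $s\in F$ and $g\in\Gamma_\cl$. Thus $\Gamma$ is not virtually classical. For the same reason its fusion rules are not those of a group. Abstractly, $\Gamma$ is dual to the crossed product $C(D^\Omega)\rtimes\GG$ of \cite{Wang95}. Cornulier \cite{Cornulier} makes a similar use of \cite{BE} for locally compact groups, and self-similar actions of wreath products with abelian base appear in \cite{BS}.
\end{remark}

\section{Branch quantum groups}\label{sec:branch}

We now turn to branching, beginning with compact quantum groups. Let $(A,\Phi)$ be a quantum subgroup of $\A_X$. In this section $a_{u,v}$ denotes the image of the generator in $A$, and $\cA$ is the Hopf $*$-algebra that these elements generate. A unital representation $\pi$ of $A$, of any dimension, is \textit{supported below $v$} if $\pi(a_{u,u})=1$ for all $u\notin vX^*$. We put
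\[
\cB_n=\{f\in\cA:(\id\otimes\pi)\Phi(f)=f\otimes1\text{ for all $\pi$ supported below some $v\in X^n$}\}.
\]
For $A=C(G)$ this is the algebra of locally constant functions on the quotient of $G$ by the product of the rigid stabilisers on level $n$. So the following agrees with the usual definition for closed subgroups of $\Aut(X^*)$.

\begin{definition}
We call $A$ \textit{branch} if every $a_{u,v}$ is nonzero and every $\cB_n$ is finite-dimensional.
\end{definition}

\begin{thm}\label{thm:branch}
Every branch quantum subgroup of $\A_X$ is commutative.
\end{thm}

\begin{proof}
We first claim that for each $v$ there is a representation $\pi$ supported below $v$ with $\pi(a_{v_1,v_2})\neq0$ for some distinct $v_1,v_2$ below $v$. Otherwise every $\pi$ in the definition of $\cB_{|v|}$ fixes all vertices below $v$. Then $\cB_{|v|}$ contains every $a_{u,vz}$, and hence arbitrarily many orthogonal nonzero projections, which is a contradiction.

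Fix $n$ and put $\cB=\cB_n$. Coassociativity gives $\Phi(\cB)\subseteq\cA\otimes\cB$. We use the adjoint action of $\cA$ on $\cB$, which is part of the standard Yetter--Drinfeld structure of a quotient space (see \cite{NY}). The adjoint action is the unital algebra representation of $\cA$ on itself in which $a_{u,v}$ acts by $\theta_{u,v}f=\sum_ca_{u,c}fa_{v,c}$. In Sweedler notation,
\begin{equation}\label{eq:YD}
\Phi(\theta_{u,v}f)=\sum_{u',v'}a_{u,u'}f_{(1)}a_{v,v'}\otimes\theta_{u',v'}f_{(2)}.
\end{equation}
Applying $\id\otimes\pi$ and using $\sum_ca_{u',c}a_{v',c}=\delta_{u',v'}$ shows that $\cB$ is invariant. From now on we regard the $\theta_{u,v}$ as operators on $\cB$. They are idempotents of finite rank, they satisfy \eqref{eq:sum}, and they are orthogonal along rows and columns.

Suppose that $\theta_{u,v}\neq0$ for some $u\neq v$, and choose such a pair for which the rank is least. By \eqref{eq:sum}, each block $(\theta_{ux,vz})_{x,z\in X^k}$ then has exactly one nonzero entry in every row and column. Take $\pi,v_1,v_2$ as in the first paragraph, and take $u_1$ below $u$ with $\theta_{u_1,v_2}\neq0$. Then $\theta_{u_1,v_1}=0$ and $\pi(a_{u_1,u_1})=1$. Apply $\pi\otimes\id$ to \eqref{eq:YD} for the pair $(u_1,v_1)$, and multiply on the right by $\pi(a_{v_1,v_2})\otimes1$. If $(f_i)$ is a basis of $\cB$ and $\Phi(f_i)=\sum_jc_{ij}\otimes f_j$, we get
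\[
\sum_j\pi(c_{ij})\pi(a_{v_1,v_2})\otimes\theta_{u_1,v_2}f_j=0\qquad\text{for all }i.
\]
The corepresentation matrix $(c_{ij})$ is invertible, so $\pi(a_{v_1,v_2})\otimes\theta_{u_1,v_2}f_j=0$ for all $j$. This contradicts our choices.

Hence $\theta_{u,v}=\delta_{u,v}\id$, and for $f\in\cB$ we have $a_{u,c}f=\sum_v(\theta_{u,v}f)a_{v,c}=fa_{u,c}$. So $\cB_n$ is central. A representation supported below a vertex of $X^n$ fixes all of $X^n$, so $\cB_n$ contains the generators on level $n$. The result follows.
\end{proof}

\section{Weakly branch quantum groups}\label{sec:weakly}

In this section we drop the finite index condition and prove the main theorem. Let $\Gamma$ be a discrete quantum group on $X^*$.

\begin{definition}
The \textit{rigid stabiliser} of a vertex $v$ is
\[
\Rist(v)=\{y\in\Gamma:y_{u,u}=1\text{ for all }u\notin vX^*\}.
\]
We call $\Gamma$ \textit{weakly branch} if each $\Rist(v)$ has a nontrivial member. It is \textit{uniformly weakly branch} if there is $\ell\ge1$ such that each $\Rist(v)$ has a member which is nontrivial on level $|v|+\ell$.
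\end{definition}

We do not require level-transitivity. Members of $\Rist(v)$ act trivially on level $|v|$. Write $v*y$ for the quantum automorphism which acts as $y$ on $vX^*$ and trivially elsewhere. If $\Gamma$ contains $v*y$ for one nontrivial $y$ and every $v$, as a weakly regular branch group does, then it is uniformly weakly branch.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a discrete quantum group on $X^*$, and suppose that either
\begin{enumerate}
\item[(a)] $\Gamma$ is weakly branch and periodic, or
\item[(b)] $\Gamma$ is uniformly weakly branch and has finite level quotients.
\end{enumerate}
Then $\Gamma$ is classical.
\end{thm}

Some finiteness hypothesis is needed, because the class of all quantum automorphisms is uniformly weakly branch. Branching is needed by Theorem~\ref{thm:example}. The proof occupies the rest of the section.

\subsection{Steady and plain vertices}

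We call a vertex $v$ \textit{steady} for $s$ if $s_{ux,vz}\in\{0,s_{u,v}\}$ for all $u,x,z$. Equivalently, each restriction $s|_{u,v}$ is a multiple of an element of $\Aut(X^*)$. We call $v$ \textit{plain} for $s$ if $s_{vz,vz}=s_{v,v}$ for all $z$, and then $s_{vx,vz}=\delta_{x,z}s_{v,v}$. Both properties pass to vertices below $v$.

\begin{lemma}\label{lem:generic}
Below every vertex there is a vertex which is steady and plain for $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the number of nonzero entries in column $v$ does not decrease as $v$ moves down the tree. It is at most $\dim s$. Where it is maximal, each sum $s_{u,v}=\sum_xs_{ux,vz}$ has at most one nonzero term, so $v$ is steady. Below such a vertex, any $v$ for which $s_{v,v}$ has least rank is plain.
\end{proof}

We will often use two further observations. First, if $v\neq v'$ lie on the same level, then there are $z,z'$ of equal length with $s_{vz,v'z'}=s_{v'z',vz}=0$. Indeed, for fixed $z$ at most $2\dim s$ words $z'$ are excluded. Second, if $v$ is plain for $t$ and $y\in\Rist(v)$, then
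\begin{equation}\label{eq:diag}
(yt)_{u,u}=\begin{cases}y_{u,u}\otimes t_{v,v}&\text{if $u$ is below $v$,}\\1\otimes t_{u,u}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:orbits}
Let $s$ have finite order, let $r$ be the direct sum of the irreducibles occurring in its powers, and put $O(v)=\{u:r_{u,v}\neq0\}$. The sets $O(v)$ are $s$-invariant and partition each level. Suppose that $v$ is steady for $r$, and for $u\in O(v)$ let $r|_{u,v}$ be a multiple of $h_u\in\Aut(X^*)$. Then $O(vz)=\{u(h_u\cdot z):u\in O(v)\}$, and
\[
s_{u(h_u\cdot z),\,u'(h_{u'}\cdot z')}=\delta_{z,z'}s_{u,u'}\qquad\text{for all }u,u'\in O(v).
\]
\end{lemma}

\begin{proof}
Draw an edge from $v$ to $u$ when $s_{u,v}\neq0$. Then $O(v)$ is the set of vertices reachable from $v$. The matrix $(\Tr s_{u,v}/\dim s)$ on each level is doubly stochastic, so reachability is an equivalence relation. This proves the first assertion. The formula for $O(vz)$ is the definition of $h_u$. It shows that $O(vz')$ has exactly one vertex below $u$. So in $s_{u,u'}=\sum_xs_{ux,u'(h_{u'}\cdot z')}$ only the term with $x=h_u\cdot z'$ can be nonzero.
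\end{proof}

\subsection{Angles}

In this subsection $\Gamma$ is any weakly branch quantum group. We use elements of small support to single out one path through a product, as Ab\'ert \cite{Abert} does for classical groups. Recall that projections $P,Q$ on a finite-dimensional space fail to commute if and only if $PQP$ has an eigenvalue in $(0,1)$.

\begin{definition}
A number $\lambda\in(0,1)$ is an \textit{angle} of $\Gamma$ if there are $t\in\Gamma$ and vertices $v,v'$ plain for $t$ such that $\lambda$ is an eigenvalue of $PQP$, where $P=t_{v,v}$ and $Q=t_{v',v'}$.
\end{definition}

Moving $v$ or $v'$ down the tree does not change $P$ or $Q$. In particular neither vertex lies below the other.

\begin{prop}\label{prop:exists}
If $\Gamma$ is not classical, then it has an angle.
\end{prop}

\begin{proof}
Take $s\in\Gamma$ with noncommuting entries $q=s_{u,v}$ and $q'=s_{u',v'}$. For any vertex below $v$, the entry $q$ is a sum of entries from that column, and one of these fails to commute with $q'$. The same applies to $q'$. So we may assume that $v$ and $v'$ are steady for $s$ and lie on the same level. Then $u\neq u'$ and $v\neq v'$. For any $z,z'$ of equal length we have $q=s_{u(h\cdot z),vz}$ and $q'=s_{u'(h'\cdot z'),v'z'}$, for fixed $h,h'\in\Aut(X^*)$. Column $vz$ and row $u(h\cdot z)$ have boundedly many nonzero entries. By taking $z$ long and choosing $z'$ suitably, we may therefore assume in addition that $s_{u',v}=s_{u,v'}=0$.

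Choose nontrivial $y\in\Rist(u)$ and $y'\in\Rist(u')$, each containing $1$, and put $k=yy'$ and $t=\bar sks$. For $b$ below $v$ we have
\[
t_{b,b}=\sum_{c,d}\overline{s_{c,b}}\otimes k_{c,d}\otimes s_{d,b}.
\]
By steadiness, the vertices $c$ with $s_{c,b}\neq0$ lie below distinct vertices on level $|v|$. Since $k$ fixes that level, only terms with $c=d$ survive. None of these vertices is below $u'$, and exactly one, say $c(b)$, is below $u$. After reordering the tensor factors we get
\[
t_{b,b}=1\otimes1\otimes E-e\otimes1\otimes(\bar q\otimes q),
\]
where $E=\sum_j\overline{s_{j,v}}\otimes s_{j,v}$ and $e=1-y_{c(b),c(b)}$. The map $b\mapsto c(b)$ is an isomorphism of $vX^*$ onto $uX^*$, so we can choose $b$ with $e\neq0$. Moving $b$ down only increases $e$, so we can also take $b$ plain for $t$. We have $e\neq1$ because $y$ contains $1$. In the same way we find a plain vertex $b'$ with
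\[
t_{b',b'}=1\otimes1\otimes E'-1\otimes e'\otimes(\bar q'\otimes q'),\qquad e'\neq0,1.
\]

Suppose that $t_{b,b}$ and $t_{b',b'}$ commute. Looking at the four joint eigenspaces of $e\otimes1$ and $1\otimes e'$, we see that both $E$ and $E-\bar q\otimes q$ commute with both $E'$ and $E'-\bar q'\otimes q'$. Hence $\bar q\otimes q$ commutes with $\bar q'\otimes q'$. But $\overline{qq'q}\otimes qq'q$ has an eigenvalue in $(0,1)$, since $qq'q$ does. So $t_{b,b}$ and $t_{b',b'}$ do not commute, and they give an angle.
\end{proof}

To square an angle we need the following lemma.

\begin{lemma}\label{lem:far}
For every vertex $v$ and every $t\in\Gamma$ there are $y\in\Rist(v)$ and $b,c$ below $v$ with $y_{c,b}\neq0$ and $t_{c,b}=0$.
\end{lemma}

\begin{proof}
It suffices to find $y\in\Rist(v)$ with more than $\dim t$ nonzero entries in some column $b$ below $v$. Suppose that we have $y$ and $b$ with at least $N$ such entries, starting from $y=1$ and $N=1$. We may assume that $b$ is steady for $y$. Choose $y'\in\Rist(b)$ and distinct $b_1,b_2$ below $b$ with $y'_{b_2,b_1}\neq0$. By steadiness, columns $b_1$ and $b_2$ of $y$ each have at least $N$ nonzero entries, and these lie in disjoint sets of rows. So column $b_1$ of $y\oplus yy'$ has at least $2N$ nonzero entries.
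\end{proof}

\begin{prop}\label{prop:square}
If $\lambda$ is an angle of $\Gamma$, then so is $\lambda^2$.
\end{prop}

\begin{proof}
Let $t,v,v',P,Q$ be as in the definition. We may assume that $|v|=|v'|$ and $t_{v,v'}=t_{v',v}=0$. By Lemma~\ref{lem:far}, choose $y\in\Rist(v)$ and $b,c$ below $v$ with $y_{c,b}\neq0$ and $(tt)_{c,b}=0$. Choose $y',b',c'$ in the same way for $v'$. Put $k=yy'$ and $w=\bar ktkt$. By \eqref{eq:sum} we can move the pairs $(c,b)$ and $(c',b')$ down the tree, keeping these conditions, until $b$ and $b'$ are plain for $w$.

Take a unit vector $\omega\in H_k$ in the range of $y_{c,b}\otimes y'_{c',b'}$. Then $k_{c,b}\,\omega=\omega$, and the other entries in column $b$ of $k$ annihilate $\omega$. Hence for $\xi,\xi'\in H_t$ we have
\[
w_{b,b}(\bar\omega\otimes\xi\otimes\omega\otimes\xi')=\sum_{d,d'}\bar\omega\otimes t_{c,d}\xi\otimes k_{d,d'}\omega\otimes t_{d',b}\xi'.
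\]
The terms with $d'$ below $v'$ vanish because $t_{v',v}=0$. If $d'$ is below neither $v$ nor $v'$, then $k_{d,d'}=\delta_{d,d'}$, and the term vanishes because $(tt)_{c,b}=0$. If $d'$ is below $v$, then so is $d$ in any nonzero term, and plainness of $v$ forces $d'=b$ and $d=c$. The sum is therefore $\bar\omega\otimes P\xi\otimes\omega\otimes P\xi'$.

So $w_{b,b}$ acts as $P\otimes P$ on $\bar\omega\otimes H_t\otimes\omega\otimes H_t$. By symmetry $w_{b',b'}$ acts there as $Q\otimes Q$, and the result follows.
\end{proof}

\subsection{Characters}

We now assume (a) or (b) of Theorem~\ref{thm:main}. In case (b) let $\ell$ be as in the definition of uniformly weakly branch, and in case (a) put $\ell=1$. Fix a prime $p$ and an extension $|\cdot|_p$ of the $p$-adic absolute value to the field of algebraic numbers in $\C$. An algebraic number is \textit{totally real} if all its conjugates are real, and these numbers form a field. For $S\subseteq X^n$ we put $\chi_S=\sum_{u\in S}a_{u,u}\in\A_X$.

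The next lemma rests on the integrality of characters of a finite quantum group. Characters were used to produce forbidden denominators, in a different problem, by Cuadra and Meir \cite{CM}.

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item Let $s\in\Gamma$, let $S_1,\dots,S_m$ be $s$-invariant sets, and let $c_1,\dots,c_m$ be totally real. Then every eigenvalue $\nu$ of $\sum_ic_is(\chi_{S_i})$ is totally real, and $|\nu|_p\le\max_i|c_i|_p$.
\item Let $s\in\Gamma$ act nontrivially on an $s$-invariant set $S$. Then there is a direct sum $y$ of powers of an irreducible summand of $s$ such that $|S|-y(\chi_S)$ has a totally real eigenvalue $\mu$ with $|\mu|_p\ge1/|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may assume that $s$ is irreducible. Let $n$ be at least as large as all the levels involved, and let $B$ be the image of $\A_n$ under $\bigoplus_{k\ge0}s^k$. The comultiplication descends to $B$, and $B$ is finite-dimensional under either hypothesis. So $B$ is a finite quantum group.

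An $s$-invariant set $S$ is invariant for all powers of $s$. Hence $(a_{u,v})_{u,v\in S}$ gives a unitary corepresentation of $B$, with self-adjoint character $\chi_S$. The irreducible characters of $B$ are orthonormal for the Haar state, and span a unital $*$-subalgebra \cite{Wor}. In this basis, left multiplication by $\chi_S$ is a symmetric integer matrix $N_S$. Left multiplication is a faithful $*$-representation of the subalgebra, so the spectrum of $\sum_ic_i\chi_{S_i}$ in $B$ is that of $N=\sum_ic_iN_{S_i}$.

Every Galois conjugate of $N$ is a real symmetric matrix, so the eigenvalues of $N$ are totally real. The bound in (1) follows from the ultrametric inequality, applied to a coordinate of an algebraic eigenvector for which $|\cdot|_p$ is largest.

For (2), take $y=\bigoplus_{k\le m}s^k$ with $m$ so large that $y$ is faithful on $B$. Then $|S|-y(\chi_S)$ has the same spectrum as the integer matrix $|S|-N_S$. This spectrum lies in $[0,|S|]$ and is not $\{0\}$. If the matrix has $j$ nonzero eigenvalues, counted with multiplicity, then their product is a positive integer $J\le|S|^j$. Since $|J|_p\ge1/J\ge|S|^{-j}$, one of them satisfies $|\mu|_p\ge1/|S|$.
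\end{proof}

In case (b) we also need to compare the characters $\chi_n:=\chi_{X^n}$ of different levels.

\begin{lemma}\label{lem:span}
For each $t\in\Gamma$ there is $n_0$ such that every $t(\chi_n)$ can be written as $\sum_{m\le n_0}c_mt(\chi_m)$, with $c_m$ totally real and $|c_m|_p\le2$.
\end{lemma}

\begin{proof}
The self-adjoint operators $t(\chi_n)$ span a real vector space of some finite dimension $d\ge1$, with inner product given by the trace. Apply Lemma~\ref{lem:integral}(1) to $t(\chi_m)$, $t(\chi_n)$ and their sum. By polarisation, $\Tr(t(\chi_m)t(\chi_n))$ is totally real, and its $p$-adic absolute value is at most $2$. So the Gram determinants of $d$-tuples of these operators are bounded in $|\cdot|_p$, and they are not all zero.

Choose a tuple $t(\chi_{m_1}),\dots,t(\chi_{m_d})$ whose Gram determinant attains at least a quarter of the supremum. It is a basis. Write $t(\chi_n)=\sum_ic_it(\chi_{m_i})$. The $c_i$ solve a nonsingular linear system with totally real coefficients, so they are totally real. Replacing $m_i$ by $n$ multiplies the Gram determinant by $c_i^2$, so $|c_i|_p^2\le4$.
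\end{proof}

We can now realise the two projections defining an angle by characters. It is important that the bounds below do not depend on the angle.

\begin{prop}\label{prop:isolate}
Let $\lambda$ be an angle of $\Gamma$. There exist $w\in\Gamma$, elements $\chi,\chi'\in\A_X$, and totally real numbers $\mu,\mu'$ with $|\mu|_p,|\mu'|_p\ge|X|^{-\ell}$, such that
\begin{enumerate}
\item each of $\chi,\chi'$ has the form $\sum_ic_i\chi_{S_i}$, where the $S_i$ are $w$-invariant and the $c_i$ are totally real with $|c_i|_p\le2$; and
\item on a common invariant subspace, $w(\chi)$ and $w(\chi')$ act as $\mu P$ and $\mu'Q$, where $P$ and $Q$ are projections and $\lambda$ is an eigenvalue of $PQP$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t,v,v',P,Q$ be as in the definition of an angle. We will find $y\in\Rist(v)$, $y'\in\Rist(v')$ and $\chi,\chi'$ as in (1) such that $w=y'yt$ satisfies
\begin{equation}\label{eq:goal}
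w(\chi)=1\otimes L\otimes P\qquad\text{and}\qquad w(\chi')=L'\otimes1\otimes Q,
\end{equation}
where $L$ and $L'$ have eigenvalues $\mu$ and $\mu'$ of the required kind. Fixing eigenvectors of $L$ and $L'$ then gives (2).

\textit{Case} (a). Passing to a summand, we may assume that $t$ is irreducible, and so of finite order. We use the notation of Lemma~\ref{lem:orbits} for $t$. Moving down the tree, we may assume that $v$ and $v'$ are on the same level, are steady for $r$, and satisfy $r_{v,v'}=0$. Thus $O(v)$ and $O(v')$ are disjoint.

Take a nontrivial member of $\Rist(v)$ and consider the first level on which it is nontrivial. This gives a vertex $b$ below $v$ such that it fixes level $|b|$ and acts nontrivially on $bX$. By Lemma~\ref{lem:integral}(2) there is $y\in\Rist(v)$, fixing level $|b|$, such that $L=|X|-y(\chi_{bX})$ has a totally real eigenvalue $\mu$ with $|\mu|_p\ge1/|X|$. Choose $b',y',L',\mu'$ in the same way for $v'$, and put
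\[
\chi=|X|\chi_{O(b)}-\chi_{O(b)X}=\sum_{u\in O(b)}\sum_{x\in X}(a_{u,u}-a_{ux,ux}).
\]
The sets $O(b)$ and $O(b)X$ are $t$-invariant. They are $y$-invariant because $y$ fixes level $|b|$. They contain no vertex below $v'$, so $y'$ fixes them pointwise. Hence they are $w$-invariant. By Lemma~\ref{lem:orbits}, we have $t_{ux,ux}=t_{u,u}$ for all $u\in O(b)$, and $b$ is the only vertex of $O(b)$ below $v$. So by \eqref{eq:diag} only $u=b$ contributes to $w(\chi)$, and its contribution is $1\otimes L\otimes P$. Defining $\chi'$ from $b'$ in the same way gives \eqref{eq:goal}.

\textit{Case} (b). Let $n_0$ be given by Lemma~\ref{lem:span} for $t$, move $v$ down so that $|v|\ge n_0$, and put $n=|v|+\ell$. By Lemma~\ref{lem:integral}(2) with $S=vX^\ell$, there is $y\in\Rist(v)$ such that $L=|X|^\ell-y(\chi_S)$ has a totally real eigenvalue $\mu$ with $|\mu|_p\ge|X|^{-\ell}$. By \eqref{eq:diag},
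\[
(yt)(\chi_m)=1\otimes t(\chi_m)\quad(m\le n_0),\qquad(yt)(\chi_n)=1\otimes t(\chi_n)-L\otimes P.
\]
Write $t(\chi_n)=\sum_{m\le n_0}c_mt(\chi_m)$ as in Lemma~\ref{lem:span}, and put $\chi=\sum_{m\le n_0}c_m\chi_m-\chi_n$. Then $(yt)(\chi)=L\otimes P$.

By \eqref{eq:diag} again, $v'$ is plain for $yt$, with diagonal entry $1\otimes Q$. Move $v'$ down so that $|v'|\ge n$, and repeat the construction for $yt$ and $v'$. This gives $y',L',\mu'$ and $\chi'$ with $w(\chi')=L'\otimes1\otimes Q$. Since $y'$ is trivial on all levels up to $n$, we still have $w(\chi)=1\otimes L\otimes P$.
\end{proof}

The last step is the norm argument familiar from Burnside's work on zeros of characters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ is not classical. By Proposition~\ref{prop:exists} it has an angle. Let $\lambda$ be any angle, and apply Proposition~\ref{prop:isolate}. On a two-dimensional invariant subspace, $P$ and $Q$ are rank-one projections with $\Tr(PQ)=\lambda$. So $1+\sqrt\lambda$ is an eigenvalue of $P+Q$, and $\sqrt{1-\lambda}$ is an eigenvalue of $P-Q$. These numbers are therefore eigenvalues of $w(\chi/\mu+\chi'/\mu')$ and $w(\chi/\mu-\chi'/\mu')$, respectively. By Lemma~\ref{lem:integral}(1), both $\sqrt\lambda$ and $\sqrt{1-\lambda}$ are totally real, and
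\[
|\lambda|_p\le\max\{1,|1-\lambda|_p\}\le4|X|^{2\ell}.
\]

By Proposition~\ref{prop:square}, the same bound holds for $\lambda^{2^j}$ for every $j$. Hence $|\lambda|_p\le1$. Since $p$ and the extension $|\cdot|_p$ were arbitrary, $\lambda$ is an algebraic integer. For each conjugate $\lambda'$ of $\lambda$, both $\lambda'$ and $1-\lambda'$ are squares of nonzero real numbers, so $0<\lambda'<1$. The product of the conjugates is then an integer in $(0,1)$, which is a contradiction.
\end{proof}

\section{Amenability}\label{sec:amen}

In this section we consider quantum versions of the generators of the Grigorchuk and Gupta--Sidki groups. A quantum automorphism $s$ is \textit{finitary} if all its restrictions on some level are trivial. It is \textit{directed} if there is a ray $\xi$ such that $s_{v,v}=1$ for every prefix $v$ of $\xi$, and $s|_{u,v}$ is finitary whenever $v$ is not a prefix of $\xi$. Voigt \cite{Voigt} showed that the quantum group of all finitary quantum permutations of at least four points is nonamenable. In the presence of branching, a single nonclassical element is enough.

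\begin{thm}\label{thm:amen}
Let $K\le\Aut(X^*)$ be a group which is not locally finite, and let $\Gamma$ be a discrete quantum group on $X^*$ containing $v*K$ for every $v\in X^*$. Suppose that $s\in\Gamma$ is not classical, and that either
\begin{enumerate}
\item[(a)] $s$ is finitary or directed, or
\item[(b)] $s$ has finite order, $\Gamma$ is self-similar, and $\Gamma_\cl$ normalises $K$.
\end{enumerate}
Then $\Gamma$ is not amenable.
\end{thm}

The idea is that, after multiplying by a random classical element, any irreducible is very likely to stay irreducible when multiplied by $s$. We make this precise in a lemma.

\begin{lemma}\label{lem:irreducible}
Let $K_0\le\Aut(X^*)$ be infinite and finitely generated, let $V\subseteq X^n$ be nonempty, and let $\varepsilon>0$. There is a random element $y$, uniformly distributed on a finite list in the group generated by $\{b*K_0:b\in VX^*\}$, with the following property. Suppose that $V$ is $s$-invariant, that the $s_{u,v}$ with $u,v\in V$ generate $B(H_s)$, and that
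\begin{equation}\label{eq:rigid}
s_{ux,vz}=\delta_{x,z}s_{u,v}\qquad\text{for all }u,v\in V.
\end{equation}
Then for every irreducible quantum automorphism $w$, the product $wys$ is irreducible with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $K_0$. The orbits of $K_0$ on $X^*$ have unbounded size, because $K_0$ is infinite and has only finitely many homomorphisms to each finite symmetric group. Take distinct words $z_1,\dots,z_N$ of equal length, where $N$ will be chosen later. Put $y=y_1\cdots y_N$, where $y_j=(uz_j)*g$ and the pair $(u,g)\in V\times\Sigma$ is chosen uniformly and independently for each $j$. Let $\cM\subseteq B(H_w)\otimes B(H_s)$ be the image of $wys$. For $v\in V$, by \eqref{eq:rigid}, it contains
\begin{equation}\label{eq:entry}
(wys)_{c,\,vz_jx}=\sum_{u\in V}w_{c,\,y_j\cdot(uz_jx)}\otimes s_{u,v}.
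\end{equation}

We reveal $y_1,y_2,\dots$ in turn. At each stage we keep a nonzero projection $e\in B(H_w)$ and a unital $*$-algebra $\cB\subseteq B(H_s)$, depending only on the factors revealed so far, such that $e\otimes\cB\subseteq\cM$ whatever the remaining factors are. We start with $e=1$ and $\cB=\C1$.

Before revealing $y_j$, let $W$ be the set of $u\in V$ whose row $(s_{u,v})_{v\in V}$ is not contained in $\cB$. If $W$ is empty, then $\cB=B(H_s)$ and we do nothing. Otherwise choose a $K_0$-orbit $O$ with $|O|>\dim w$. Since columns sum to $1$, there is a vertex $c$ for which
\[
Z=\{x\in O:w_{c,uz_jx}\,e\neq0\text{ for some }u\in W\}
\]
is nonempty. We have $|Z|\le\dim w<|O|$. So there are $x\in O\setminus Z$, $g\in\Sigma$ and $u_0\in W$ with $R:=w_{c,u_0z_j(g\cdot x)}\,e\neq0$. We call step $j$ a \textit{success} if the pair chosen for $y_j$ is $(u_0,g)$. Given the earlier steps, this has probability $1/(|V||\Sigma|)$. If the step is not a success, we leave $e$ and $\cB$ unchanged.

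Suppose that it is a success, and let $\beta\in\cB$ and $v\in V$. Multiplying \eqref{eq:entry} on the right by $e\otimes\beta$ shows that
\[
\sum_{u\in V}w_{c,\,y_j\cdot(uz_jx)}\,e\otimes s_{u,v}\beta\in\cM.
\]
Each term with $u\notin W$ lies in $\cM$, since it is \eqref{eq:entry} multiplied by $e\otimes s_{u,v}\beta$. The terms with $u\in W\setminus\{u_0\}$ vanish, since $x\notin Z$. So $R\otimes s_{u_0,v}\beta\in\cM$, and summing over $v$ gives $R\otimes\beta\in\cM$. Let $e'$ be the support projection of $R^*R$. Multiplying on the left by $(R\otimes1)^*$, and then by a polynomial in $R^*R\otimes1$, we get $e'\otimes s_{u_0,v}\in\cM$ and $e'\otimes\beta\in\cM$. We can therefore replace $e$ by $e'$ and adjoin row $u_0$ to $\cB$.

After at most $|V|$ successes we have $\cB=B(H_s)$. So for a large $N$, depending only on $|V|$, $|\Sigma|$ and $\varepsilon$, we end with $e\otimes B(H_s)\subseteq\cM$ with probability at least $1-\varepsilon$.

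In that event, let $T$ be a projection commuting with $\cM$. Then $T(e\otimes1)=T_0\otimes1$ for a projection $T_0$. The normalised partial trace of $T$ over $H_s$ is the compression of $T\otimes1$ to the canonical copy of $wy$ in $wys\bar s$. It is therefore a self-intertwiner of the irreducible $wy$, and so equals a scalar $\kappa$, namely the normalised trace of $T$. Thus $T_0=\kappa e$, which forces $\kappa\in\{0,1\}$ and $T\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
We may assume that $s$ is irreducible with $\dim s\ge2$. Choose $m$ so that the entries of $s$ on level $m$ generate $B(H_s)$. We first find a set $V$ as in Lemma~\ref{lem:irreducible}. If $s$ is finitary, take $V=X^n$ for a large $n\ge m$. If $s$ is directed along $\xi$, take for $V$ the vertices of $X^n$ not below the prefix $\xi[m]$, again for large $n$.

In case (b) we use Lemma~\ref{lem:orbits}. Below each vertex of $X^m$ choose a vertex $v$ which is steady for $r$, all on one level $n$, and let $V$ be the union of the sets $O(v)$. Fixing one of these steady vertices in each such set gives elements $h_u$, for $u\in V$. By self-similarity, the $h_u$ and all their restrictions lie in $\Gamma_\cl$. Put $h=\prod_{u\in V}u*h_u$. Then $h^{-1}sh$ satisfies \eqref{eq:rigid}, and $h(b*K)h^{-1}=(h\cdot b)*K$ for all $b\in VX^*$. So we may replace $\Gamma$ and $s$ by $h^{-1}\Gamma h$ and $h^{-1}sh$.

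In every case, $s$ and $\bar s$ now satisfy the hypotheses of Lemma~\ref{lem:irreducible}, and $\Gamma$ contains $b*K$ for all $b\in VX^*$. Let $y$ be given by the lemma for an infinite finitely generated $K_0\le K$ and some $\varepsilon<1/4$. Let $Y\in\Gamma$ be the direct sum of the list of values of $y$, and put $U=R_Y/\dim Y$, which is the expectation of $R_y$. Let $E$ and $E'$ be the projections of $\ell^2(\Irr\Gamma)$ onto the spans of the $\delta_w$ for which $ws$ and $w\bar s$, respectively, are reducible. For $\xi\in\ell^2(\Irr\Gamma)$, convexity gives
\[
\|EU\xi\|^2\le\sum_w|\xi(w)|^2\,\mathbb P(wys\text{ is reducible})\le\varepsilon\|\xi\|^2.
\]
So $\|EU\|\le\sqrt\varepsilon$, and likewise $\|E'U\|\le\sqrt\varepsilon$.

If $ws$ is irreducible, then $(ws)\bar s$ is reducible, because it properly contains $w$. Hence $R_s(1-E)=E'R_s(1-E)$, and
\[
\|U^*R_sU\|\le\|U^*E'R_s(1-E)U\|+\|U^*R_sEU\|\le2\sqrt\varepsilon\,\dim s<\dim s.
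\]
Since $R_{Ys\bar Y}=(\dim Y)^2\,U^*R_sU$, the criterion \eqref{eq:kesten} fails for $Ys\bar Y$.
\end{proof}

\begin{example}
Let $X=\{0,1\}$, and let $\tau$ and $\sigma_n$ be as in the proof of Theorem~\ref{thm:example}. Define a two-dimensional quantum automorphism $s$, fixing all vertices $1^n$ and $1^n0$, by
\[
s_{1^n0x'z',\,1^n0xz}=\delta_{z',z}\,\tfrac12\big(1+(-1)^{x+x'}\tau(\sigma_n)\big)\qquad(x,x'\in X).
\]
Then $s|_{0,0}\cong1\oplus\mathsf a$ and $s|_{1,1}\cong s$, so $s$ is a directed quantum analogue of $\mathsf b$, $\mathsf c$ and $\mathsf d$. The Grigorchuk group has a subgroup $K$ of finite index with $v*K\subseteq K$ for all $v$ \cite{BGS}. By Theorems~\ref{thm:main} and~\ref{thm:amen}, the self-similar quantum group generated by $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ and $s$ is not periodic, has an infinite level quotient, and is not amenable. Yet each of its five generators has at most two nontrivial restrictions on each level. So the theorem of Bartholdi, Kaimanovich and Nekrashevych \cite{BKN}, that bounded automata generate amenable groups, does not extend to quantum automata.
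\end{example}

\end{document}
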